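# Exact tail asymptotics for Riesz potentials of additive stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bass, Chen and Rosen found the logarithmic tail asymptotics of the Riesz potential of an additive stable process. We determine the tail up to a factor $1+o(1)$, with an explicit polynomial correction, throughout their parameter range. For two or more processes we do the same for the spatial supremum of the potential. We also prove their conjecture on that supremum in full. One ingredient is a new nondegeneracy theorem for fractional Hartree equations.

## 1. Introduction

Let $X_1,\dots,X_p$ be independent stable processes in $\mathbb R^d$ with $\mathbb Ee^{i\omega\cdot X_j(t)}=e^{-t|\omega|^\beta}$, where $0<\beta\le2$. Assume throughout that $0<\sigma<\min(d,p\beta)$, and put
$$\zeta_t^z=\int_{[0,t]^p}|X_1(s_1)+\dots+X_p(s_p)-z|^{-\sigma}ds,\qquad \zeta_t^*=\sup_z\zeta_t^z,\qquad\zeta=\zeta_1^0,\qquad\zeta^*=\zeta_1^*.$$

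### Known results

Bass, Chen and Rosen [1, Theorem 1.2] proved that
$$\log\mathbb P(\zeta\ge t)\sim-It^{\beta/\sigma},\qquad I=\frac\sigma\beta\Big(1-\frac\sigma{p\beta}\Big)^{(p\beta-\sigma)/\sigma}\rho^{-\beta/\sigma},\tag{1}$$
where $\rho\in(0,\infty)$ is recalled in Section 2. They proved the same for $\zeta^*$ when $\beta=2$ and conjectured it for all $\beta$. Their general upper bound [1, Theorem 1.3] is
$$\limsup_{t\to\infty}t^{-\beta/\sigma}\log\mathbb P(\zeta^*\ge t)<0.\tag{2}$$

To my knowledge these remain the best results for $\zeta$ and $\zeta^*$ in this generality. Later work on related functionals, such as Chen–Rosen [2], Mukherjee–Varadhan [3] and Park [4], gives logarithmic asymptotics and limit shapes. The sharp Laplace method of Bolthausen, Deuschel and Tamura [5] assumes a uniformly ergodic process, a smooth functional and a nondegenerate optimizer. All three assumptions fail here when $p\ge2$.

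### New results

**Theorem A.** Write $T=t^{\beta/\sigma}$. There are constants $C_\zeta,C_*\in(0,\infty)$ such that, as $t\to\infty$,
$$\mathbb P(\zeta\ge t)\sim C_\zeta\,T^{(d(p-1)-1)/2}e^{-IT}\qquad\text{for every }p\ge1,$$
$$\mathbb P(\zeta^*\ge t)\sim C_*\,T^{(dp-1)/2}e^{-IT}\qquad\text{for every }p\ge2.$$

The constants are given in (16) and Section 7. For example, the mutual Coulomb energy of two Brownian motions in $\mathbb R^3$ has tail asymptotic to $C_\zeta t^2e^{-It^2}$.

I do not determine the prefactor for $\zeta^*$ when $p=1$. The conjecture of [1] is proved in that case too.

**Theorem B.** For all $p\ge1$ and $0<\beta\le2$, we have $\log\mathbb P(\zeta^*\ge t)\sim-It^{\beta/\sigma}$, and
$$\limsup_{t\to\infty}\frac{\zeta_t^*}{t^{p-\sigma/\beta}(\log\log t)^{\sigma/\beta}}=I^{-\sigma/\beta}\quad\text{a.s.}$$

The exponents in Theorem A come from the fact that translations are the only zero modes of the variational problem (Proposition 4). For $p=2$ this reads as follows.

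**Theorem C.** Let $0<\beta\le2$ and $0<\sigma<\min(d,2\beta)$. Let $Q>0$ be a ground state of
$$(-\Delta)^{\beta/2}Q+Q=(|x|^{-\sigma}*Q^2)Q,$$
that is, a solution attaining the supremum in (3) with $p=2$. The kernel of the real linearization at $Q$ is spanned by $\partial_1Q,\dots,\partial_dQ$.

This was known for $(d,\beta,\sigma)=(3,2,1)$ by Lenzmann [6]. Recent preprints treat $\beta=2$ (Fan–Li–Zhang [7]; see also [8]) and $(d,\beta,\sigma)=(3,1,1)$ (Chen–Guo–Wei–Yu [9]). The idea of combining a positive correlation property with scaling is taken from [7]. Here the correlation inequality comes from Gaussian mixtures, which allows both operators to be nonlocal.

### Notation

Let $A=-(-\Delta)^{\beta/2}$, $P_t=e^{tA}$ and $\mathcal E(u)=\langle u,-Au\rangle$. Let $\mathbb H$ be the real Sobolev space $H^{\beta/2}$. Put $e_\omega(x)=e^{i\omega\cdot x}$, $\hat\nu(\omega)=\nu(e_\omega)$ and $\check u(x)=u(-x)$. Densities are identified with measures.

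A *Gaussian mixture* is a function $\int_{(0,\infty)}e^{-s|x|^2}m(ds)$ with $m\ge0$, $m\ne0$. Products and convolutions of Gaussian mixtures are Gaussian mixtures. By subordination, so is the kernel of $P_t$.

Write
$$K(x)=|x|^{-\sigma}=c\int_0^\infty s^{\sigma/2-1}e^{-s|x|^2}ds=\int e_\omega(x)\,\varphi(d\omega),\qquad \varphi(d\omega)=c'|\omega|^{\sigma-d}d\omega.$$
Restricting to $s\le1/\varepsilon$ gives $K_\varepsilon\uparrow K$ and finite measures $\varphi_\varepsilon\uparrow\varphi$. Oscillatory integrals against $\varphi$ mean limits along $\varphi_\varepsilon$. The norm of $L^p(\varphi)$ is $\|\cdot\|_\varphi$. Fix $\sigma'=\sigma+\gamma<\min(d,p\beta)$ with $0<\gamma\le1$. A subscript $\sigma'$ means that $\sigma'$ replaces $\sigma$.

Let $\mathbb F$ be the Banach algebra of functions $f=\int e_\omega\,m(d\omega)$, with $m$ a finite complex measure and $\|f\|=\|m\|_{TV}$. Let $\mathbb F_0\subset C_0$ be the ideal in which $m$ has a density.

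## 2. The variational problem

For a $p$-tuple $\nu$ of subprobability measures put
$$\Phi^z(\nu)=\int K(x_1+\dots+x_p-z)\prod_j\nu_j(dx_j)=\int e^{-i\omega\cdot z}\prod_j\hat\nu_j\,d\varphi,$$
and let $\Phi=\Phi^0$ and $\Psi=\sup_z\Phi^z$. Hölder's inequality gives $\Psi(\nu)\le\prod_j\|\hat\nu_j\|_\varphi$. Let $L_j=T^{-1}\int_0^T\delta_{X_j(s)}ds$. By scaling,
$$\mathbb P(\zeta\ge t)=\mathbb P(\Phi(L)\ge1),\qquad\mathbb P(\zeta^*\ge t)=\mathbb P(\Psi(L)\ge1).$$

By Plancherel's theorem and $\mathcal E(|u|)\le\mathcal E(u)$, the definition of $\rho$ in [1] is equivalent to
$$\rho^{1/p}=\sup_{0\ne u\in\mathbb H}\frac{\|\widehat{u^2}\|_\varphi}{\mathcal E(u)+\|u\|_2^2}.\tag{3}$$
Set
$$\vartheta=\frac\sigma{p\beta},\qquad\ell=\frac{I\beta}\sigma,\qquad\lambda=(1-\vartheta)\ell,\qquad(u,v)=\langle u,(\lambda-A)v\rangle,\qquad G=(\lambda-A)^{-1}.$$
Optimizing (3) over dilations, and then using the AM–GM inequality, gives
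$$\|\widehat{u^2}\|_\varphi\le\big(p\mathcal E(u)/I\big)^\vartheta\|u\|_2^{2-2\vartheta}\le\ell^{-1}(u,u).\tag{4}$$
The constant is sharp. It remains sharp with $\Phi(u^2,\dots,u^2)^{1/p}$ on the left, as one sees by replacing $\hat u$ with $|\hat u|$.

Polarizing (3) for $\sigma'$ gives
$$\|1_{|\omega|>N}\widehat{uv}\|_\varphi\le CN^{-\gamma/p}\|u\|_{\mathbb H}\|v\|_{\mathbb H}.\tag{5}$$
If $r_n\rightharpoonup0$ in $\mathbb H$ and $u\in\mathbb H$, then $ur_n\to0$ in $L^1$. Hence $\|\widehat{ur_n}\|_\varphi\to0$ by (5).

Let $h(x)=e^{-|x|^2}$ and $\|\nu\|_*=\|h*\nu\|_\infty$; for tuples take the maximum over components. This translation-invariant norm metrizes weak convergence of probability measures. Put $\mathcal G_a=\{\nu:\Psi_{\sigma'}(\nu)\le a\}$.

**Lemma 1.** The map $\nu\mapsto(\Phi^z(\nu))_z$ is uniformly continuous from $(\mathcal G_a,\|\cdot\|_*)$ to $C_0(\mathbb R^d)$. For $f\in C_0$, so is $\nu_j\mapsto f*\nu_j$ on all subprobability measures.

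*Proof.* Since $\hat h>0$, the functions $h*m$, with $m$ a finite signed measure, are dense in $C_0$. Both assertions are immediate for the kernel $h*m$. For each $\varepsilon>0$ we can choose $m$ with $|K-h*m|\le\varepsilon(1+|x|^{-\sigma'})$. ∎

Let $\mathcal M$ be the set of tuples $(g_1^2,\dots,g_p^2)$ with $g_j\ge0$, $\|g_j\|_2=1$, $\mathcal E(g_j)=I/p$ and $\Phi=1$. A *translate* of a tuple is obtained by translating each component separately.

**Lemma 2.** Suppose $f_j^n\ge0$, $\|f_j^n\|_2\le1$ and $\liminf_n\Psi((f_1^n)^2,\dots,(f_p^n)^2)\ge1$. Then $\liminf_n\sum_j\mathcal E(f_j^n)\ge I$. If $p\ge2$ and $\sum_j\mathcal E(f_j^n)\to I$, then translates of a subsequence converge in $\mathbb H^p$ to some $(g_j)$ with $(g_j^2)\in\mathcal M$. In particular $\mathcal M\neq\emptyset$ for $p\ge 2$.

*Proof.* The first assertion follows from Hölder, (4) and AM–GM. In the second case these inequalities force $\mathcal E(f_j^n)\to I/p$, $\|f_j^n\|_2\to1$ and $\|\widehat{(f_j^n)^2}\|_\varphi\to1$.

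By Lemma 1, $\|(f_j^n)^2\|_*$ stays away from zero. After translating and extracting a subsequence, we therefore have $f_j^n=g_j+r_n$ with $g_j\ne0$ and $r_n\rightharpoonup0$. Mass and energy split asymptotically between $g_j$ and $r_n$. The function $e^\vartheta m^{1-\vartheta}$ is superadditive, so (4) gives
$$1=\lim\|\widehat{g_j^2}+\widehat{r_n^2}\|_\varphi\le\|\widehat{g_j^2}\|_\varphi+\lim\|\widehat{r_n^2}\|_\varphi\le1.$$
By uniform convexity of $L^p(\varphi)$, the sequence $\widehat{r_n^2}$ converges in norm to a multiple of $\widehat{g_j^2}$. That multiple is zero, because $r_n^2\to0$ vaguely. Thus $\|\widehat{g_j^2}\|_\varphi=1$, and (4) shows that no mass or energy is lost.

By Lemma 1 the limit has $\Psi=1$, and the supremum is attained. One more translation gives $\Phi=1$. ∎

Call $g$ a *profile* if it is a Gaussian mixture and $(g^2,\dots,g^2)\in\mathcal M$.

**Lemma 3.** Let $p\ge2$. Every element of $\mathcal M$ is a translate of $(g^2,\dots,g^2)$ for some profile $g$. Put $W=K*(g^2)^{*(p-1)}$. All derivatives of $g$ and $W$, including those of order zero, lie in $\mathbb F_0$. Moreover $\lambda-A-\ell W\ge0$, with ground state $g$ and ground state eigenvalue $0$.

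*Proof. The equation.* Let $(\mu_j)=(g_j^2)\in\mathcal M$, and let $W_j(x)$ be $\Phi$ with $\delta_x$ in place of $\mu_j$. Hölder and (4) give $\ell\langle W_j,u^2\rangle\le(u,u)$, with equality at $g_j$. So $g_j$ is a ground state, and $(\lambda-A)g_j=\ell W_jg_j$.

*Regularity.* We have $W_j=\int e_\omega b(\omega)d\omega$, where $b\,d\omega=\prod_{i\ne j}\hat\mu_i\,d\varphi$. The product is bounded and lies in $L^{p/(p-1)}(\varphi)$. Hölder's inequality then gives $b\in L^1+L^r$ with $1/r=1-\sigma'/(pd)$. Also $(\lambda+|\omega|^\beta)^{-1}\in L^s$ whenever $1/s<\beta/d$.

Start from $\hat g_j\in L^2$. By Young's and Hölder's inequalities, the equation improves $\hat g_j\in L^q$ by increasing $1/q$ by any fixed amount less than $(\beta-\sigma'/p)/d$, until $q=1$. Next, if all $\hat g_i$ are integrable against $(1+|\omega|)^s$, so are $\hat\mu_i$ and $b$. The equation then improves $s$ to $s+\beta$. This proves the regularity.

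*Symmetry.* Let $\sharp$ denote symmetric decreasing rearrangement, and let $\check f=\mu_2*\dots*\mu_p$. Then
$$1=\langle\mu_1,K*f\rangle\le\langle K*\mu_1^\sharp,f^\sharp\rangle\le\Phi(\mu_1^\sharp,\dots,\mu_p^\sharp)\le1.$$
The first inequality is Riesz's. The second holds because the multilinear rearrangement inequality gives $\int_Bf^\sharp\le\int_B\mu_2^\sharp*\dots*\mu_p^\sharp$ for all centered balls $B$. The third uses (4) and $\mathcal E(g_j^\sharp)\le\mathcal E(g_j)$.

Since $K$ is strictly decreasing, equality in Riesz's inequality forces $\mu_1$ to be a translate of $\mu_1^\sharp$; see [10, Theorems 3.7–3.9]. The same holds for each $\mu_j$. So we may assume that all $g_j$ are symmetric decreasing.

*Gaussian mixtures.* We use Williamson's multiply monotone functions [11]. For $a\ge0$ let $\mathcal C_a$ be the cone of functions $\int_{[0,\infty)}(1-s|x|^2)_+^a\,m(ds)$, with $m\ge0$ finite. Thus $g_j\in\mathcal C_0$. Each $\mathcal C_a$ contains the Gaussians. For $a>0$ it is closed under uniform limits, by Helly's theorem. We need three more properties.

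(i) *$\mathcal C_a$ is closed under products.* It suffices to write $y_+^a(y+c)_+^a=\int_{[0,\infty)}(y-z)_+^a\,m(dz)$ with $m\ge0$, for $c\ge0$. By Bernstein's theorem, this holds because
$$u^{a+1}\int_0^\infty e^{-uy}y^a(y+c)^a\,dy=\int_0^\infty e^{-v}v^a(c+v/u)^a\,dv$$
is completely monotone in $u$. Indeed, $\log(1+1/u)$ is completely monotone, and hence so is $(1+1/u)^a$.

(ii) *$\mathcal C_a$ is closed under convolution with its integrable members.* Put $j_\alpha(r)=r^{-\alpha}J_\alpha(r)$ and $\alpha=d/2+a$. The Fourier transform of $(1-|x|^2)_+^a$ is $c\,j_\alpha(|\omega|)$. Now use Gegenbauer's formula [12, §11.41]:
$$j_\alpha(r)j_\alpha(s)=c\int_0^\pi j_\alpha\big(\sqrt{r^2+s^2-2rs\cos\phi}\big)\sin^{2\alpha}\phi\,d\phi.$$

(iii) *If $f\in\mathcal C_a\cap L^1$, then $K*f\in\mathcal C_{a+\eta}$, where $\eta=(d-\sigma)/2$.* Sonine's integral [13, 6.592.10] says that
$$\int_1^\infty j_{\alpha+\eta}(rs)\,r(r^2-1)^{\eta-1}dr=c\,s^{-2\eta}j_\alpha(s).$$
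It converges absolutely since $\eta<\alpha$. Fourier inversion gives
$$K*(1-|x|^2)_+^a=c\int_1^\infty(1-|x|^2/r^2)_+^{a+\eta}\,r^{1-d}(r^2-1)^{\eta-1}dr.$$

Suppose all $g_j\in\mathcal C_a$. Then all $W_j\in\mathcal C_{a+\eta}$. By the Dyson series, $e^{t(A+\ell W_j-\lambda)}h\in\mathcal C_{a+\eta}$. As $t\to\infty$ this converges to a positive multiple of $g_j$ in $L^2$. It also converges uniformly, because the semigroup maps $L^2$ to $L^\infty$. Hence $g_j\in\mathcal C_{a+\eta}$.

By induction, $g_j$ is completely monotone in $|x|^2$, so it is a Gaussian mixture. In particular $\hat\mu_j>0$. Equality in Hölder's inequality now forces all $\hat\mu_j$ to coincide. ∎

## 3. Nondegeneracy

Let $p\ge2$ and fix a profile $g$. Write
$$\mu=g^2,\quad V=\ell W,\quad H=\lambda-A-V,\quad k=\ell K*\mu^{*(p-2)},\quad\mathsf Ku=2g\,\big(k*(gu)\big).$$
Since $\hat k\ge0$ and $k*\mu=V$, we have $0\le\mathsf K\le2V$. Since $V\in C_0$ and $\lambda>0$, zero is a simple isolated eigenvalue of $H$.

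The function $W*\mu(z)=\Phi^z(\mu,\dots,\mu)$ is a Gaussian mixture. It has its unique maximum $1$ at $0$, with Hessian $-\varsigma\,\mathrm{Id}$ for some $\varsigma>0$.

Let $\mathcal H$ be the Hilbert space of tuples $\nu=(2gu_j)_j$, with $u_j\in\mathbb H$ and $\langle u_j,g\rangle=0$, normed by $\|\nu\|_{\mathcal H}^2=2\sum_j\langle u_j,Hu_j\rangle$. For a tuple of functions $f$ write $\nu(f)=\sum_j\nu_j(f_j)$. Put $\mathbf W=(W,\dots,W)$ and
$$B(\nu)=\sum_{i<j}\int\hat\nu_i\hat\nu_j\hat\mu^{p-2}d\varphi,\qquad\mathsf p(\nu)=\big(\nu(\mathbf W),\nu_2(\nabla W),\dots,\nu_p(\nabla W)\big).$$

**Proposition 4.**

1. The kernel of $H-(p-1)\mathsf K$ contains no nonzero even function.
2. The odd functions in the kernel of $H-\mathsf K$ are the linear combinations of the $\partial_ig$.
3. There are finitely many profiles.
4. There are $\epsilon\in(0,1/6)$ and $\Lambda<\infty$ such that $2\ell B(\nu)\le(1-6\epsilon)\|\nu\|_{\mathcal H}^2+\Lambda|\mathsf p(\nu)|^2$ on $\mathcal H$.

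*Proof. Step 1: second variation.* Let $(u_j,g)=0$ and $v_j=g+tu_j$. By Hölder and (4),
$$0\le\frac1p\sum_j(v_j,v_j)-\ell\,\Phi(v_1^2,\dots,v_p^2)^{1/p}=\frac{t^2}p\,q(u)+O(t^3),\tag{6}$$
where
$$q(u)=\sum_j\langle u_j,Hu_j\rangle-\sum_{i\ne j}\langle u_i,\mathsf K\check u_j\rangle.$$
Taking $u=(v,-v,0,\dots,0)$ shows that $H-\mathsf K\ge0$ on odd functions.

Put $\mathcal S=G(V+(p-1)\mathsf K)$. This operator is compact, nonnegative and self-adjoint for $(\cdot,\cdot)$, and $\mathcal Sg=(2p-1)g$. Taking all $u_j$ equal in (6) shows that $\mathcal S\le1$ on even functions $u$ with $(u,g)=0$.

Suppose $u$ is even and $\mathcal Su=u$. Then $(u,g)=0$, and (6) with $u_j=u$ is $O(t^3)$. So the deficit in the second inequality of (4), at $g+tu$, is $O(t^3)$. This forces $p\mathcal E(g,u)/I=\langle g,u\rangle$. Combined with $(u,g)=0$, it gives
$$\langle g,u\rangle=0.\tag{7}$$

*Step 2: radial functions.* Let $\mathsf E$ be the $(\cdot,\cdot)$-orthogonal projection onto the radial solutions of $\mathcal Su=u$. Let $h_t$ be the kernel of $e^{t\Delta}$, and put $g_t=h_t*g$. We claim that
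$$(\mathsf Eg_s,\mathsf Eg_t)\ge0\qquad(s,t>0).\tag{8}$$

Write $\mathcal S=\mathcal S_0+(2p-2)\mathcal S_1$, where $\mathcal S_0=GV$ and $\mathcal S_1=G\mathsf K/2$. Both operators fix $g$. For a word $\mathcal W$ in $\mathcal S_0,\mathcal S_1$ put
$$Z(s,t)=(g_s,\mathcal Wg_t)=\langle h_s*(Vg),\mathcal W(h_t*g)\rangle.$$
The functions $g,V,k$ and the kernel of $G$ are Gaussian mixtures. So $Z$ is an integral over some $(\mathbb R^d)^n$ of a product of Gaussian mixtures, each evaluated at some $x_i$ or $x_i-x_{i+1}$. Write these arguments as $\sum_ib_{e,i}x_i$, with $b_e\in\mathbb R^n$.

Expand each mixture, with parameter $s_e$, and integrate over $x$. Up to factors depending on $s$ alone or $t$ alone, $Z$ becomes the integral of
$$(\det M)^{-d/2},\qquad M=\sum_es_eb_eb_e^{\mathsf T},$$
against a product measure in all but two of the $s_e$. The remaining two equal $1/(4s)$ and $1/(4t)$. Now
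$$\partial_{s_e}\partial_{s_f}(-\log\det M)=(b_e^{\mathsf T}M^{-1}b_f)^2\ge0,$$
so the integrand is log-supermodular. Integrating out variables against a product measure preserves log-supermodularity [14, Proposition 3.2]. Using continuity at $0$, we obtain
$$Z(s,t)Z(0,0)\ge Z(s,0)Z(0,t).$$

Since $\mathcal Wg=g$, the ratio $c_s=Z(s,0)/Z(0,0)=(g_s,g)/(g,g)$ does not depend on $\mathcal W$. Summing over words gives
$$(g_s-c_sg,\mathcal S^ng_t)\ge0\quad\text{for all }n.$$
By Step 1, $\mathcal S^n(g_s-c_sg)\to\mathsf Eg_s$. This proves (8).

The kernel of $G$ is $\int h_s\,m(ds)$, where $m$ is finite and has full support in $(0,\infty)$. By (7),
$$\int(\mathsf Eg_s,\mathsf Eg_t)\,m(ds)=(Gg,\mathsf Eg_t)=\langle g,\mathsf Eg_t\rangle=0.$$
By (8) and continuity, $\mathsf Eg_t=0$ for all $t$. Hence a radial solution $u$ satisfies $\int e^{-t|\omega|^2}(\lambda+|\omega|^\beta)\hat g\hat u\,d\omega=0$ for all $t$. Since $\hat g>0$, uniqueness of Laplace transforms gives $u=0$.

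*Step 3: nonradial functions.* We use a Perron–Frobenius argument, as in [6]. Let $J=\{1\}$ or $\{1,2\}$. Consider $L^2$ functions that are odd in each $x_i$, $i\in J$, ordered by their values on $O=\{x_i>0,\ i\in J\}$. Convolution with a Gaussian mixture acts on them through a strictly positive kernel on $O$, because $e^{-s(x-y)^2}>e^{-s(x+y)^2}$ for $x,y>0$. Let $\mathsf N=V+c\mathsf K$ with $c>0$. Within this class:

> If $u>0$, $u\ge G\mathsf Nu$ and $v=G\mathsf Nv\ne0$, then $u=G\mathsf Nu$ and $v\in\mathbb Ru$.

To see this, let $\tilde v$ be the member of the class equal to $|v|$ on $O$. Then
$$\langle u,\mathsf N\tilde v\rangle\ge\langle G\mathsf Nu,\mathsf N\tilde v\rangle=\langle\mathsf Nu,G\mathsf N\tilde v\rangle\ge\langle\mathsf Nu,\tilde v\rangle,$$
and the two ends are equal. Equality in the last step forces $v$ to have a strict sign on $O$. Equality in the first then gives $u=G\mathsf Nu$. The component of $v$ orthogonal to $u$ is now a solution that cannot have a strict sign, so it vanishes.

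Take $J=\{1\}$, $c=1$ and $u=-\partial_1g$. Differentiating $Hg=0$ gives $u=G\mathsf Nu$. Thus an element of $\ker(H-\mathsf K)$ orthogonal to all $\partial_ig$ is invariant under every reflection fixing $0$. If it is odd, it is zero. This proves assertion 2.

For $d\ge2$ take $J=\{1,2\}$, $c=p-1$ and $u=Dg$, where $D=-x_1\partial_2$. Shears preserve volume, so $D$ obeys the Leibniz rule for both products and convolutions. For a Gaussian mixture $f$ we have $Df>0$ on $O$ and $|Df(x)|\le Cf(x/2)$. Writing $G$ also for its kernel and applying $D$ to $g=G*(Vg)$, we get
$$u=\mathcal Su+(DG)*(Vg)+\ell\,G*\big(g\,(DK*\mu^{*(p-1)})\big)>\mathcal Su\quad\text{on }O.$$
So no nonzero solution of $\mathcal Sv=v$ is odd in both $x_1$ and $x_2$.

The operator $\mathcal S$ commutes with $O(d)$. An even nonradial solution would therefore produce a nonzero solution $f(|x|)\operatorname{Im}(x_1+ix_2)^n$ with $n\ge2$ even. That function is odd in both variables. Together with Step 2, this proves assertion 1.

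*Step 4: conclusions.* All profiles are zeros of the polynomial map $f\mapsto f-\ell G\big(f\,(K*(f^2)^{*(p-1)})\big)$ on the radial part of $\mathbb H$. Its derivative $1-\mathcal S$ is invertible, so profiles are isolated. They form a compact set by Lemmas 2 and 3, since the translations in Lemma 2 are bounded for symmetric decreasing functions. This proves assertion 3.

We have $\|\nu\|_{\mathcal H}^2-2\ell B(\nu)=2q(u)$. Split $(u_j)$ into its mean over $j$ and the remainder, and split each into even and odd parts. Then $q$ is diagonal, with the following blocks.

| | even | odd |
|---|---|---|
| mean | $H-(p-1)\mathsf K$ | $H+(p-1)\mathsf K$ |
| remainder | $H+\mathsf K$ | $H-\mathsf K$ |

If $\nu(\mathbf W)=0$, the mean is $(\cdot,\cdot)$-orthogonal to $g$. Hence $q(u)\ge0$, with equality only when $\nu_j=c_j\cdot\nabla\mu$ and $\sum_jc_j=0$. In that case $\nu_j(\nabla W)=\varsigma c_j$. So $q>0$ on $\ker\mathsf p\setminus\{0\}$.

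If assertion 4 failed, there would be unit vectors with $2\ell B(\nu^n)>1-1/n+n|\mathsf p(\nu^n)|^2$. By (5), $B$ is weakly sequentially continuous. A weak limit point $\nu$ would satisfy $\mathsf p(\nu)=0$ and $2\ell B(\nu)\ge1\ge\|\nu\|_{\mathcal H}^2$, a contradiction. ∎

*Proof of Theorem C.* After dilation and normalization, $Q$ becomes a function $g$ with $(g^2,\check g^2)\in\mathcal M$. By Lemma 3, $g$ is a translate of a profile. The linearization becomes $H-\mathsf K$, and assertions 1 and 2 apply. ∎

## 4. Localization

This section plays the role of the compactification in [3], and it allows heavy tails. For real $U\in C_0$ let
$$\lambda(U)=\sup\{\langle U,f^2\rangle-\mathcal E(f):\|f\|_2\le1\},$$
the top of the spectrum of $A+U$. Put $\mathcal V_n=\{h*m:m\text{ real},\ \|m\|_{TV}\le n\}$ and
$$\mathcal J_n(\nu)=\sup_{U\in\mathcal V_n}\{\nu(U)-\lambda(U)\}=\inf_{f\ge0,\,\|f\|_2\le1}\{\mathcal E(f)+n\|\nu-f^2\|_*\}.\tag{9}$$
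The equality is the minimax theorem: $\mathcal E(f)$ is convex in $f^2$, and the ball of measures $m$ is weak-* compact. For probability measures, $0\le\mathcal J_n\le n$.

**Lemma 5.** For fixed $n$, $\mathbb Ee^{T\mathcal J_n(L_1)}=e^{o(T)}$.

*Proof.* Write $X_1=X'+X''$, where $X''$ is the sum of the jumps larger than $T$. These have rate $\varepsilon_T=O(T^{-\beta})$; if $\beta=2$, then $X''=0$.

The probability of more than $T$ such jumps by time $T$ is at most $(e\varepsilon_T)^T$. Doob's inequality for the coordinates of $e^{\pm X'/T}$ gives $\mathbb P(\sup_{s\le T}|X'_s|>T^3)\le Ce^{-cT^2}$. Both events may be discarded, since $\mathcal J_n\le n$. Conditionally on $X''$, the path then stays in a known union $\mathcal O$ of at most $T+1$ balls of radius $T^3$.

Fix $\varepsilon>0$. We can partition $\mathcal V_n$ into at most $T^{C(n,\varepsilon)}$ classes of diameter $C\varepsilon$ in the supremum norm on $\mathcal O$. Indeed, the unit cubes with $|m|$-mass below $\varepsilon$ contribute at most $C\varepsilon$ to $h*m$. So do the cubes at distance more than $T$ from $\mathcal O$. At most $n/\varepsilon$ cubes remain. Each has polynomially many possible positions, and its contribution ranges over a translate of a fixed totally bounded set.

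Choose from each class a representative that minimizes $\lambda$ to within $\varepsilon$. Then $\mathcal J_n(L_1)\le\max_U\{L_1(U)-\lambda(U)\}+C\varepsilon$, where $U$ ranges over the representatives.

Given $X''$, the process $X'$ sees successive translates of the potential $U$. Its generator is at most $A+2\varepsilon_T$ as a form, and its density at time $1$ is bounded in $L^2$. The $L^2$ Feynman–Kac bound gives
$$\mathbb E\big[e^{TL_1(U)};|X'_T|\le T^3\,\big|\,X''\big]\le Ce^nT^{3d/2}e^{T(\lambda(U)+2\varepsilon_T)}.$$
Sum over the representatives and let $\varepsilon\to0$. ∎

**Proposition 6.** For $p\ge1$, $\limsup T^{-1}\log\mathbb P(\Psi(L)\ge1)\le-I$. For $p\ge2$, let $\widetilde{\mathcal M}$ be the set of all translates of elements of $\mathcal M$. Then for every $\delta>0$,
$$\limsup_{T\to\infty}T^{-1}\log\mathbb P\big(\Psi(L)\ge1,\ \operatorname{dist}_*(L,\widetilde{\mathcal M})\ge\delta\big)<-I.$$

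*Proof.* By (2) for $\sigma'$, for large $T$,
$$\mathbb P(L\notin\mathcal G_a)\le\exp(-ca^{\beta/\sigma'}T).\tag{10}$$
So we may restrict to $\mathcal G_a$, with $a$ large.

Suppose $\nu^n\in\mathcal G_a$, $\Psi(\nu^n)\ge1$ and $\sum_j\mathcal J_n(\nu_j^n)\le I+1/n$. Choose $f_j^n$ attaining the infimum in (9) to within $1/n$. Then $\|\nu_j^n-(f_j^n)^2\|_*\to0$, and the $f^n_j$ are bounded in $\mathbb H$. Lemmas 1 and 2 give $\sum_j\mathcal J_n(\nu_j^n)\to I$. For $p\ge2$ they also give $\operatorname{dist}_*(\nu^n,\widetilde{\mathcal M})\to0$.

Consequently, for large $n$, the first event implies $\sum_j\mathcal J_n(L_j)\ge I-o_n(1)$, and the second implies $\sum_j\mathcal J_n(L_j)>I+1/n$. Apply Lemma 5, independence and Chebyshev's inequality. ∎

*Proof of Theorem B.* The tail statement follows from Proposition 6, (1) and $\zeta^*\ge\zeta$. Scaling, monotonicity in $t$ and the Borel–Cantelli lemma along geometric sequences give the upper bound in the law of the iterated logarithm. The lower bound follows from [1, Theorem 1.4], which is the same law for $\zeta_t^0$. ∎

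## 5. The tilted measure

In Sections 5 and 6, $p\ge2$ and $g$ is a fixed profile. Write $P_t^U=e^{t(A+U)}$, and let $C_u$ be the space of bounded uniformly continuous functions.

For real $f\in\mathbb F_0$ put $f^\circ=f-\mu(f)$ and $\Gamma(f)=2\langle f^\circ g,H^{-1}(f^\circ g)\rangle$. This is positive unless $f=0$. For tuples put $\Gamma(f)=\sum_j\Gamma(f_j)$. This is the squared norm of the functional $\nu\mapsto\nu(f)$ on $\mathcal H$.

**Lemma 7.** (a) We have $g\in L^1$. On both $\mathbb F$ and $C_u$, uniformly for complex $U\in\mathbb F_0$ near $V$,
$$P_t^U=e^{t\lambda(U)}\big(\Pi_U+O(e^{-ct})\big).$$
Here $\lambda(U)$ and $\Pi_U$ are analytic, $\Pi_Vf=\langle g,f\rangle g$, and
$$\lambda(V+f)=\lambda+\mu(f)+\tfrac12\Gamma(f)+O(\|f\|^3),$$
with $\Gamma$ extended bilinearly to complex $f$.

(b) Fix $u_1$. For $|u|\le u_1$, real $U$ near $V$ and real $f$ near $0$ in $\mathbb F_0$,
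$$\|P_t^{U+iuW+if}\|_{\infty\to\infty}\le C\exp\big\{t\big(\lambda(U)-cu^2+C\|f\|^2\big)\big\}.$$

*Proof.* For $t>0$ the operator $P_tU$ is compact. On $\mathbb F$ this follows from the Kolmogorov–Riesz criterion, and on $C_u$ from the Arzelà–Ascoli theorem. By Duhamel's formula, $P_1^U-P_1$ is compact. So the spectrum of $P_1^U$ in $\{|z|>1\}$ consists of isolated eigenvalues of finite multiplicity.

The corresponding generalized eigenfunctions are integrable. Write $U=U_1+U_2$, with $U_1\in L^1$ and $\|U_2\|_\infty<\log|z|$. By Duhamel's formula, $P_1^U-P_1^{U_2}$ maps $L^\infty$ to $L^1$. If $(z-P_1^U)f=f_1\in L^1\cap L^\infty$, a Neumann series gives
$$f=(z-P_1^{U_2})^{-1}\big((P_1^U-P_1^{U_2})f+f_1\big)\in L^1\cap L^\infty.$$

We may therefore use the self-adjoint theory in $L^2$. It shows that $e^\lambda$ is an algebraically simple, strictly dominant eigenvalue of $P_1^V$, with eigenfunction $g$. Analytic perturbation theory gives (a). Taylor expansion gives (b) for small $u$.

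Suppose $u\ne0$ and $P_1^{V+iuW}$ has an eigenvalue of modulus at least $e^\lambda$. The eigenspace is finite-dimensional, lies in $L^2$, and is invariant under the semigroup. So it contains $f\ne0$ with $(-H+iuW)f=zf$ and $\operatorname{Re}z\ge0$. Taking real parts of the form gives $f\in\mathbb Cg$. Then $W$ is constant, which is false.

Upper semicontinuity of the spectral radius and compactness now give (b) for the remaining $u$. The operators have kernels, so their norms on $C_u$ and on bounded Borel functions agree. ∎

Let $\mathbb P_x$ start $X_j$ at $x_j$. Define
$$\xi_j=\sqrt T(L_j-\mu),\qquad Y=\sqrt T\,\xi(\mathbf W),\qquad dM_x^U=\exp\Big\{T\sum_j\big(L_j(U_j)-\lambda(U_j)\big)\Big\}d\mathbb P_x.$$
Write $M_x$ when all $U_j=V$. Since $\mu(W)=1$ and $p(\ell-\lambda)=I$,
$$d\mathbb P_x=e^{-IT}e^{-\ell Y}dM_x.\tag{11}$$
We work with the local measures
$$M_{x,y}=\sqrt T\,M_x(\,\cdot\,;\,y\le Y<y+1).$$

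Fix a closed ball $\mathbb B$ with $\mu(\mathbb B)>3/4$ and $V\le\lambda/2$ off $\mathbb B$. Put
$$\mathcal D=\{L_j(\mathbb B)>1/2\text{ for all }j\},\qquad w(x)=\prod_j(1+|x_j|)^{-d-\beta},\qquad v=\Gamma(\mathbf W).$$
Let $\mathbb P^0$ be the law of the centered Gaussian field $\xi(f)$ with variance $\Gamma(f)$, conditioned on $\xi(\mathbf W)=0$.

**Lemma 8.** (a) For real $U_j$ near $V$, uniformly in $x$, $y$ and $T\ge1$,
$$\sqrt T\,M_x^U(y\le Y<y+1;\ \mathcal D)\le Cw(x).$$

(b) Fix $x$, $y$ and real $f^1,\dots,f^n\in\mathbb F_0^p$. The law of $(Y,\xi(f^1),\dots,\xi(f^n))$ under $M_{x,y}$ converges weakly to the corresponding marginal of
$$\frac{\|g\|_1^p\prod_jg(x_j)}{\sqrt{2\pi v}}\ \mathrm{Leb}_{[y,y+1]}\otimes\mathbb P^0.$$

*Proof.* We use Nagaev's spectral method with Breiman's smoothing device. Fix a strictly positive integrable function $\Omega(y)=\int_{-1}^1e^{iuy}\tilde\Omega(u)du$, with $\tilde\Omega$ continuous and $\Omega\ge1$ on $[0,1]$.

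(a) On $\mathcal D$, the entrance times $\tau_j$ into $\mathbb B$ are at most $T/2$. The weight collected before $\tau_j$ is at most $e^{-\lambda\tau_j/4}$. Bound the indicator by $\Omega(Y-y)$, and apply the strong Markov property and Lemma 7(b). The left side is at most
$$C\sqrt T\int_{-1}^1e^{-cu^2T}du\ \prod_j\mathbb E_{x_j}e^{-\lambda\tau_j/4}.$$
Each expectation is at most $C\int_0^\infty e^{-\lambda t/4}P_t1_{\mathbb B'}(x_j)dt$, for a larger ball $\mathbb B'$. The kernel of $P_t$ is at most $Ct|x|^{-d-\beta}$, which proves (a).

(b) By Lemma 7(b), $|M_x[e^{iuY+i\xi(f)}]|\le Ce^{-cu^2T}$ for bounded $u$ and large $T$. At $u=s/\sqrt T$, Lemma 7(a) gives the limit
$$\|g\|_1^p\prod_jg(x_j)\,e^{-\Gamma(s\mathbf W+f)/2}.$$
By dominated convergence, for every real $r$,
$$\sqrt T\,M_x\big[\Omega(Y)e^{irY+i\xi(f)}\big]\to\frac{\|g\|_1^p\prod_jg(x_j)}{\sqrt{2\pi v}}\int\Omega(y)e^{iry}dy\ \mathbb E^0e^{i\xi(f)}.$$
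Apply Lévy's continuity theorem and divide by $\Omega$. ∎

### Moment bounds

Consider families $m=(m_\omega)$ in $\mathbb F$ with $m_{-\omega}=\overline{m_\omega}$. Put
$$[m]_1=\sup_{\|f\|\le1}\big\|\,\|G(m_\omega f)\|\,\big\|_\varphi,\qquad[m]_0=\big\|\,\|G(m_\omega g)\|\,\big\|_\varphi+\sup_{\|f\|\le1}\|\langle g,m_\omega f\rangle\|_\varphi.$$
Integrals of norms may be read as upper integrals. Since $\langle g,f\rangle=\langle Vg,Gf\rangle$, we have $[m]_0\le C[m]_1$. For $e=(e_\omega)$, Minkowski's inequality gives
$$[e]_1^p\le\sup_{\omega'}\int(\lambda+|\omega+\omega'|^\beta)^{-p}\varphi(d\omega)<\infty,$$
the supremum being attained at $\omega'=0$. The same holds for $\varphi_{\sigma'}$, so $[e1_{|\omega|>N}]_1\le CN^{-\gamma/p}$.

**Lemma 9.** Let $\emptyset\ne J\subset\{1,\dots,p\}$, $|b|\le1$ and $b(-\omega)=\overline{b(\omega)}$. Suppose
$$Z=\int b(\omega)\,\hat\mu(\omega)^{p-|J|}\prod_{j\in J}\xi_j(m^j_\omega)\,\varphi(d\omega)$$
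exists almost surely. Then for all even $n$, all $x,y$ and all $T\ge1$,
$$\|Z\|_{L^n(M_{x,y})}\le C\prod_{j\in J}\Big([m^j]_0\sqrt n+[m^j]_1\frac n{\sqrt T}\Big).$$
The same holds with $\varphi_{\sigma'}$ in place of $\varphi$.

*Proof. One path.* Centering changes $[m]_0$ and $[m]_1$ by at most a constant factor, so assume $\mu(m_\omega)=0$. We claim that
$$\Big\|M_x\Big[\prod_{i=1}^n\int_0^Tm_{\omega_i}(X_1(s))ds\Big]\Big\|_{L^p(\varphi^{\otimes n})}\le C^n\big([m]_0\sqrt{nT}+[m]_1n\big)^n.\tag{12}$$

The semigroup $e^{-tH}$ is analytic on $\mathbb F$. Write $\Pi=\Pi_V$. By Lemma 7(a), on some sector $|\arg z|\le\phi_0$ with $\phi_0>\pi/2$,
$$\mathsf R(z):=(z+H)^{-1}=\Pi/z+S(z),\qquad\|S(z)\|\le C/(1+|z|).$$
Since $S(z)(\lambda-A)=1-\Pi+S(z)(V-z)$, we have $\|S(z)f\|\le C\|Gf\|$.

Put $s=\min(1,|z|)^{1/2}$. For $f=ag+f^\perp$ with $\Pi f^\perp=0$, define $\|f\|_z=s|a|+\|f^\perp\|$. Centering gives
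$$\mathsf R(z)m_\omega f=z^{-1}\langle g,m_\omega f^\perp\rangle g+aS(z)m_\omega g+S(z)m_\omega f^\perp.$$
As $s/|z|\le1/s$, it follows that
$$\big\|\,\|\mathsf R(z)m_\omega f\|_z\big\|_\varphi\le C\big([m]_0/s+[m]_1\big)\|f\|_z.$$
Also $\|\mathsf R(z)1\|_z\le Cs/|z|$ and $\|f\|_\infty\le C\|f\|_z/s$. Integrating over $\omega_1,\dots,\omega_n$ in turn, we obtain
$$\big\|\big(\mathsf R(z)m_{\omega_1}\cdots\mathsf R(z)m_{\omega_n}\mathsf R(z)1\big)(x_1)\big\|_{L^p(\varphi^{\otimes n})}\le\frac{C^n}{|z|}\big([m]_0/s+[m]_1\big)^n.$$

The other paths contribute a bounded factor to (12). Apart from that factor, the moment is a sum of $n!$ inverse Laplace transforms of such products. Invert along the contour formed by the arc $|z|=n/T$ and the rays $\arg z=\pm\phi_0$. On it $1/s\le1+\sqrt{T/n}$, and $\int|e^{zT}||dz|/|z|\le Ce^n$. This proves (12).

*Several paths.* By Fatou's lemma we may replace $\varphi$ with $\varphi_\varepsilon$ in $Z$. Expand $Z^n$, use independence, and apply Hölder's inequality in the frequencies, as in [1]. Since $Z$ is real, (12) gives the asserted bound in $L^n(M_x)$.

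*The local measure.* Say $1\in J$. Split the time integral defining $\xi_1$ at $T/2$, so that $Z=Z'+Z''$. Then $Z'$ does not involve the second half of $X_1$, and $Z''$ does not involve the first half.

Bound the indicator by $\Omega(Y-y)$ and use the Fourier representation of $\Omega$. By the Markov property and Lemma 7(b), the unused half of $X_1$ acts as an operator of $L^\infty$ norm at most $Ce^{-cu^2T}$. What remains is bounded by the moment just estimated, with time $T/2$ for $X_1$, uniformly in its starting point. Finally, $\sqrt T\int e^{-cu^2T}du\le C$. ∎

### The nonlinear remainder

By multilinearity,
$$T(\Phi^z(L)-1)=\Xi(z)+R^z,\tag{13}$$
where
$$\Xi(z)=T\Big(W*\mu(z)-1+\sum_jW*(L_j-\mu)(z)\Big),\qquad R^z=\sum_{|J|\ge2}T^{1-|J|/2}\int e^{-i\omega\cdot z}\hat\mu^{p-|J|}\prod_{j\in J}\hat\xi_j\,d\varphi.$$
Note that $\Xi(0)=Y$. By Lemma 1, $R^z$ is almost surely continuous in $z$.

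We approximate $R^0$ by a form of finite rank. Put $e^N_\omega=0$ for $|\omega|>N$. For $|\omega|\le N$ put $e^N_\omega(x)=e^{i\omega'\cdot x-s|x|^2}$, where $\omega'$ is the nearest point of a fine lattice. Since $g\in\mathbb F_0\cap L^1$, we can choose the lattice and $s>0$ so that $(e_\omega-e_\omega^N)g$ has norm at most $N^{-1-\sigma}$ in both $\mathbb F$ and $L^1$, for $|\omega|\le N$. Then $[e-e^N]_0\to0$.

Let $B^N$ be $B$ with $\hat\nu_j(\omega)$ replaced by $\nu_j(e^N_\omega)$. It is a real quadratic form in finitely many functionals $\nu_j(f)$, with $f\in\mathbb F_0$ real. By (5), $B^N\to B$ in norm on $\mathcal H$.

For even $n\le T$, Lemma 9 gives
$$\|R^0-B^N(\xi)\|_{L^n(M_{x,y})}\le\big(\varepsilon_N+C_N\sqrt{n/T}\big)n,\qquad\text{where }\varepsilon_N\to0.\tag{14}$$
Here each term with $|J|\ge3$ contributes at most $Cn(n/T)^{|J|/2-1}$.

Next, $|e^{-i\omega\cdot z}-e^{-i\omega\cdot z'}|\le2|z-z'|^\gamma|\omega|^\gamma$. So Lemma 9 for $\varphi_{\sigma'}$ bounds the $L^n$ norm of $R^z-R^{z'}$ by $Cn|z-z'|^\gamma$. Dyadic chaining gives, for even $n\in[2d/\gamma,T]$ and $r_0\le1$,
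$$\Big\|\sup_{|z|\le r_0}|R^z-R^0|\Big\|_{L^n(M_{x,y})}\le Cr_0^\gamma n.\tag{15}$$

## 6. Proof of Theorem A for $p\ge2$

**Step 1: fixing the translations.** By (10), fix $a$ so large that the tuple of every profile lies in $\mathcal G_a$, that $\mathbb P(L\notin\mathcal G_a)\le e^{-(I+1)T}$, and that $M_x(L\notin\mathcal G_a)\le e^{-T}$, for large $T$.

By Lemma 1, if $\|\nu_j-\mu\|_*$ is small, then $W*\nu_j$ is close to $W*\mu$ in $C^2$. It therefore has a unique maximum point $\mathsf c(\nu_j)$. As $\|\nu_j-\mu\|_*\to0$, we have $\mathsf c(\nu_j)\to0$ and
$$\nu_j(\nabla W)=-(\varsigma\,\mathrm{Id}+o(1))\,\mathsf c(\nu_j).$$
The center $\mathsf c$ commutes with translations.

Let $\mathcal U_g$ be the set of $\nu\in\mathcal G_a$ such that each $\nu_j$ has a unique center and, after recentering at $0$, lies within $\delta$ of $\mu$. These sets are translation invariant. For small $\delta$ they are disjoint for different profiles. By Lemma 3 and Proposition 6, the part of $\{\Psi(L)\ge1\}$ outside their union has probability $O(e^{-(I+c)T})$. It suffices to treat one $\mathcal U_g$.

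Define
$$\mathcal A=\{L\in\mathcal U_g,\ \Phi(L)\ge1,\ \sqrt T\mathsf c(L_j)\in[0,1]^d\text{ for }j\ge2\},$$
$$\mathcal A^*=\{L\in\mathcal U_g,\ \Psi(L)\ge1,\ \sqrt T\mathsf c(L_j)\in[0,1]^d\text{ for }j\ge1\}.$$
The functional $\Psi$ is invariant under all translations, and $\Phi$ under those with sum zero. Fubini's theorem and (11) give the exact identities
$$\mathbb P(L\in\mathcal U_g,\Phi(L)\ge1)=T^{d(p-1)/2}e^{-IT}\int_{\sum x_j=0}M_x[e^{-\ell Y};\mathcal A]\,dx_2\cdots dx_p,$$
$$\mathbb P(L\in\mathcal U_g,\Psi(L)\ge1)=T^{dp/2}e^{-IT}\int M_x[e^{-\ell Y};\mathcal A^*]\,dx_1\cdots dx_p.$$
It remains to show that both integrals, multiplied by $\sqrt T$, have finite positive limits.

**Step 2: deterministic bounds.** Let $r_0,\delta_1>0$ be given, and take $\delta$ small and $T$ large.

On $\mathcal A$, Lemma 1 and $\Phi(L)\ge1$ force $\sum_j\mathsf c(L_j)$ to be small. So on either event every $\|L_j-\mu\|_*$ is as small as we wish. In particular $\mathcal D$ holds and $|Y|\le\delta_1T$. Also $|\xi_j(\nabla W)|\le C$ for each $j$ whose center is constrained. Hence
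$$|\mathsf p(\xi)|^2\le C+Y^2/T.$$

On $\mathcal A^*$, Lemma 1 shows that $\Phi^z(L)$ is maximal in $|z|\le r_0$. For small $r_0$ we have $\nabla^2\Xi\le-T\varsigma/2$ there. Also $|\nabla\Xi(0)|\le C\sqrt T$, so $\Xi\le Y+C$ in that ball. By (13), on either event,
$$B^N(\xi)+Z\ge-Y-C,\qquad\text{where }Z=|R^0-B^N(\xi)|+\sup_{|z|\le r_0}|R^z-R^0|.$$

**Step 3: domination.** Fix $\theta\in(d/(d+\beta),1)$, so that $w^\theta$ is integrable over both domains in Step 1. Let $\epsilon,\Lambda$ be as in Proposition 4. We claim that for small $\delta$, large $T$ and all integers $r$,
$$M_{x,-r}[e^{-\ell Y};\mathcal A\cup\mathcal A^*]\le Cw(x)^\theta e^{-\epsilon\ell|r|}.\tag{D}$$
For $r$ below any fixed bound, this follows from Lemma 8(a). By Step 2, it remains to treat large $r\le2\delta_1T$.

Put $\kappa=2\ell/(1-\theta)$. Choose $N$ large, then $r_0$ small, then $\delta_1$ small. By Proposition 4, (14) and (15), we can arrange that
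$$2\ell B^N(\nu)\le(1-5\epsilon)\|\nu\|_{\mathcal H}^2+\Lambda|\mathsf p(\nu)|^2\quad\text{on }\mathcal H,$$
and that $\|Z\|_{L^n(M_{x,y})}\le\epsilon n/(2e\kappa)$ for even $n\in[2d/\gamma,4\kappa\delta_1T]$. We may decrease $\delta_1$ further below, and $\delta$ is chosen last.

*The case $Z\ge\epsilon r$.* Let $n$ be the least even integer above $\kappa r$. Markov's inequality gives $M_{x,-r}(Z\ge\epsilon r)\le e^{-\kappa r}$. Taking a geometric mean with Lemma 8(a),
$$M_{x,-r}(Z\ge\epsilon r;\mathcal D)\le Cw(x)^\theta e^{-2\ell r}.$$

*The case $Z<\epsilon r$.* Let $\mathcal L\subset\mathbb F_0^p$ be the finite-dimensional real space spanned by the test functions in $B^N$ and $\mathsf p$. Put
$$|\xi|_{\mathcal L}=\max\{\xi(f):f\in\mathcal L,\ \Gamma(f)=1\}.$$
Some $\nu\in\mathcal H$ of norm $|\xi|_{\mathcal L}$ agrees with $\xi$ on $\mathcal L$. By Step 2, for large $r$ and small $\delta_1$,
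$$(1-5\epsilon)|\xi|_{\mathcal L}^2\ge2\ell(1-\epsilon)r-C-\Lambda r^2/T\ge2\ell(1-2\epsilon)r.$$
Thus $|\xi|_{\mathcal L}^2\ge2\ell(1+3\epsilon)r$. So some $f$ in a fixed finite net of the unit sphere of $\mathcal L$ satisfies
$$\xi(f)\ge s:=\sqrt{2\ell(1+2\epsilon)r}.$$

Take $U_j=V+sf_j/\sqrt T$, which is near $V$ when $\delta_1$ is small. By Lemma 7(a),
$$dM_x^U=\exp\big\{s\xi(f)-s^2/2+O(s^3/\sqrt T)\big\}\,dM_x.$$
Lemma 8(a) then gives
$$M_{x,-r}(\xi(f)\ge s;\mathcal D)\le Cw(x)e^{-s^2/2+Cs^3/\sqrt T}\le Cw(x)e^{-\ell(1+\epsilon)r}.$$
Since $e^{-\ell Y}\le e^{\ell r}$ under $M_{x,-r}$, the two cases prove (D).

**Step 4: the limit.** Fix $x$ and $y$, and work under $M_{x,y}$. By Lemma 8(b), $\|L_j-\mu\|_*\to0$ in measure. Hence the mass of $\{L\notin\mathcal U_g\}$ tends to zero, and
$$\sqrt T\mathsf c(L_j)-\chi_j\to0\text{ in measure},\qquad\text{where }\chi_j=-\xi_j(\nabla W)/\varsigma.$$

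By Lemma 1, the maximum points of $\Phi^z(L)$ tend to $0$. We have $\nabla\Xi(0)=\sqrt T\varsigma\sum_j\chi_j$, and $T^{-1}\nabla^2\Xi\to-\varsigma\,\mathrm{Id}$ on shrinking neighborhoods of $0$. So (13) and (15) give, in measure,
$$T(\Phi(L)-1)=Y+R^0,\qquad T(\Psi(L)-1)=Y+R^0+\frac\varsigma2\Big|\sum_j\chi_j\Big|^2+o(1).$$

By (14) with $n=2$, Lemma 8(b) and Fatou's lemma, $B^N(\xi)$ is Cauchy in $L^2(\mathbb P^0)$. Call its limit $B_\infty$. By (14) again, Lemma 8(b) holds jointly with $R^0\Rightarrow B_\infty$.

In the limit, $Y$ has Lebesgue law and is independent of the field, and the $\chi_j$ have densities (see Step 5). So the boundaries of our events are null. Sum over integers $y$ using (D), and integrate out $Y$. With $\alpha(x)=\|g\|_1^p\prod_jg(x_j)/(\ell\sqrt{2\pi v})$, we obtain
$$\sqrt TM_x[e^{-\ell Y};\mathcal A]\to\alpha(x)\,\mathbb E^0\big[e^{\ell B_\infty};\ \chi_j\in[0,1]^d,\ j\ge2\big],$$
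$$\sqrt TM_x[e^{-\ell Y};\mathcal A^*]\to\alpha(x)\,\mathbb E^0\big[e^{\ell B_\infty+\ell\varsigma|\sum_j\chi_j|^2/2};\ \chi_j\in[0,1]^d,\ j\ge1\big].$$
By (D), these limits are finite and may be integrated over $x$.

**Step 5: the constants.** Since $H\partial_ig=g\,\partial_iV$, the functional $\nu\mapsto\nu_j(\partial_iV)$ is represented in $\mathcal H$ by $\partial_i\mu$ in the $j$th component. Its squared norm is $\ell\varsigma$. By parity it is orthogonal to $\nu\mapsto\nu(\mathbf W)$.

Hence, under $\mathbb P^0$, the $\chi_j$ are independent $N(0,(\ell\varsigma)^{-1}\mathrm{Id})$ vectors. They are independent of the field $\xi_j^\perp=\xi_j+\chi_j\cdot\nabla\mu$. The cross terms of $B$ between $\xi^\perp$ and the translation modes are combinations of $\xi_j^\perp(\nabla W)=0$. Since $B^N\to B$ in norm on $\mathcal H$,
$$B_\infty=B^\perp-\varsigma\sum_{i<j}\chi_i\cdot\chi_j,\qquad\text{where }B^\perp=\lim_NB^N(\xi^\perp).$$

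Put $\Theta=\mathbb E^0e^{\ell B^\perp}$. It is positive, and it is finite by Step 4. The Gaussian density of $\chi$, multiplied by $e^{-\ell\varsigma\sum_{i<j}\chi_i\cdot\chi_j}$, equals $(\ell\varsigma/2\pi)^{dp/2}e^{-\ell\varsigma|\sum_j\chi_j|^2/2}$. Integrating over $\chi$ and $x$ gives
$$C_\zeta=\sum_g\Big(\frac{\ell\varsigma}{2\pi}\Big)^{d(p-1)/2}\frac{\Theta\,\|g\|_1^p\,g^{*p}(0)}{\ell\sqrt{2\pi v}},\qquad C_*=\sum_g\Big(\frac{\ell\varsigma}{2\pi}\Big)^{dp/2}\frac{\Theta\,\|g\|_1^{2p}}{\ell\sqrt{2\pi v}}.\tag{16}$$
The sums run over the finitely many profiles, and $\varsigma$, $v$ and $\Theta$ depend on the profile. ∎

## 7. Proof of Theorem A for $p=1$

Here $\Phi$ is linear, and the argument is that of Bahadur and Ranga Rao. We only have to allow for the unbounded potentials $W=K$ and $V=\ell K$. Since $\sigma<\beta$,
$$\sup_x\mathbb E_x\int_0^1(K-K_\varepsilon)(X_1(s))\,ds\le\int\min(1,|\omega|^{-\beta})\,d(\varphi-\varphi_\varepsilon)\to0.$$
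By Khas'minskii's lemma and symmetry, $P_t^{uK_\varepsilon}\to P_t^{uK}$ in operator norm on $C_u$ and on every $L^q$. The convergence is locally uniform in $u\in\mathbb C$ and $t\ge0$. Hence $P_1^{uK}$ is entire in $u$, and it differs from $P_1$ by a compact operator on $C_u$ and on $L^2$.

Sharpness of (4) gives $\lambda(\ell K)=\lambda>0$. So there is a normalized ground state $g>0$. It lies in $C_u$, because the convergence above also holds from $L^2$ to $L^\infty$ at $t=1$, by Cauchy–Schwarz. Scaling gives $\lambda(uK)=\lambda\,(u/\ell)^{1/(1-\vartheta)}$. At $u=\ell$ its first two derivatives are $1$ and $v=\vartheta/\lambda$.

Moreover, $K$ is the sum of an integrable function and an arbitrarily small bounded one. So the proof of Lemma 7 on $C_u$ applies to the family $uK$. It gives Lemma 8(b) for $Y$ alone. It also shows, through the function $\Omega$, that the masses of $M_{0,y}$ are bounded uniformly in $y$ and $T$. By (11) and dominated convergence,
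$$\mathbb P(\zeta\ge t)=e^{-IT}M_0[e^{-\ell Y};Y\ge0]\sim\frac{g(0)\|g\|_1}{\ell\sqrt{2\pi v}}\,T^{-1/2}e^{-IT}.\qquad∎$$
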